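\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remk}[thm]{Remark}

\newcommand{\vocab}[1]{\textbf{#1}}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Symmetry algebras of superintegrable systems]
{The Closure Problem for Symmetry Algebras of \\ Quantum Superintegrable Systems}
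\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential operators that commute with a superintegrable Hamiltonian form
a noncommutative algebra, which is used to compute spectra and to construct
special functions. We settle the question of whether finitely many of these
symmetries always generate all the others. The answer is positive if division
is allowed and negative if it is not. We prove that
(1) the symmetry algebra of every analytic Hamiltonian has a finitely generated
skew field of fractions, and
(2) for every $n\geq 2$ there is a maximally superintegrable Schr\"odinger
operator on $\bbr^n$, with a real analytic potential, whose symmetry algebra is
neither finitely generated nor Noetherian.
On a half-plane the potential can be taken to be a rational function of
$\sqrt{x}$, and a new generator is then needed in every positive even order.
The first result rests on a growth estimate. For the second, we determine all
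symmetries of a family of Hamiltonians obtained by a Darboux transformation
that breaks a scaling symmetry.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Symmetry algebras of Hamiltonians}
Superintegrable systems, of which the harmonic oscillator and the hydrogen atom
are the oldest examples, connect exactly solvable quantum mechanics with
representation theory and special functions \cite{MPW}. The connection is made
through their algebras of symmetries. For instance, the representations of
these algebras in dimension two produce the Askey scheme of orthogonal
polynomials \cite{KMP}.

A \emph{symmetry} of a Hamiltonian $H$ in $n$ variables is a differential
operator, of any order, that commutes with $H$. The symmetries form the
\emph{symmetry algebra} $\cS(H)$. We define the \emph{rank} of $H$ to be the
largest number of symmetries with functionally independent principal symbols.
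It is at most $2n-1$, and $H$ is \emph{maximally superintegrable} when this
bound is attained.

There are three finiteness properties that one expects of such a system:
\begin{enumerate}
\item[(P1)] \emph{Algebraic dependence}: any $2n$ symmetries satisfy a
polynomial relation. For $n=1$ this is a case of the theorem of Burchnall and
Chaundy \cite{BC}.
\item[(P2)] \emph{Rational closure}: every symmetry is a rational expression in
a fixed finite set of symmetries.
\item[(P3)] \emph{Polynomial closure}: every symmetry is a polynomial in a fixed
finite set of symmetries. In other words, $\cS(H)$ is finitely generated.
\end{enumerate}
In (P2) and (P3) the finite set may be as large as one likes, and nothing is
required of the commutation relations between its elements.

The evidence for these properties comes from the study of particular families:
\begin{enumerate}
\item[(a)] The second order symmetries of a nondegenerate second order
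superintegrable system in dimension two, or on a conformally flat space of
dimension three, close to form a quadratic algebra \cite{Das,KKM1}.
\item[(b)] Closed algebras of higher order symmetries are known for the
Calogero--Moser system \cite{Kuz} and for the Tremblay--Turbiner--Winternitz
systems \cite{KKM2}.
\item[(c)] For the extended Kepler--Coulomb systems in \cite{KKM3}, the
commutation relations of the basic symmetries are in general not polynomial.
This concerns one choice of symmetries and does not contradict (P3).
\end{enumerate}
The survey \cite{MPW} describes finite generation as the usual situation. To
our knowledge, neither (P2) nor (P3) has been proved in general, and no
Schr\"odinger operator violating (P3) has been found. We show that (P1) and
(P2) always hold, and that (P3) fails in every dimension $n\geq 2$.

{\bf Setting:} Throughout, $M$ is a connected real analytic manifold of
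dimension $n$, and $\cD(M)$ is the algebra of differential operators on $M$
with complex-valued analytic coefficients. It has no zero divisors. A
\emph{Hamiltonian} is an operator $H\in\cD(M)$ of order two whose principal
symbol is a nondegenerate quadratic form at some point. Arbitrary metrics,
magnetic fields and potentials are thus allowed.

\subsection{Algebraic dependence and rational closure}
Our first theorem establishes (P1) and (P2), and does not assume
superintegrability.
\medskip

\noindent
{\bf Theorem A.}
{\em Let $H$ be a Hamiltonian of rank $r$, and let $P_1,\dots,P_r$ be symmetries
of orders $d_1,\dots,d_r$ with functionally independent principal symbols.
\begin{enumerate}
\item[(i)] For any symmetries $Q_0,\dots,Q_r$, the ordered monomials
$Q_0^{a_0}\cdots Q_r^{a_r}$ are linearly dependent.
\item[(ii)] $\cS(H)$ is an Ore domain. Its skew field of fractions has left and
right dimension at most $2^rd_1\cdots d_r$ over the skew subfield generated by
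$P_1,\dots,P_r$. In particular, it is generated by finitely many symmetries.
\end{enumerate}}
\medskip

Both parts follow by counting symmetries of bounded order. A count of this kind
is used in \cite{CHIY} to prove the Burchnall--Chaundy theorem. In several
variables we obtain the necessary upper bound by combining the finite type
property of Killing tensors with Siegel's method for fields of meromorphic
functions \cite{Siegel}.

\subsection{The symmetries of a Darboux transform}
We construct the counterexamples to (P3) from the following data:
\begin{enumerate}
\item[(i)] An operator $L_0=-\partial_x^2+u(x)$ on an open interval $I$;
\item[(ii)] An operator $D\in\cD(I)$ with $[L_0,D]=2L_0$, whose two eigenvalues
$\rho_\pm$ on $\ker L_0$ satisfy $\rho_+-\rho_-\notin\bbz$;
\item[(iii)] A nowhere vanishing function $\phi\in\ker L_0$ which is not an
eigenvector of $D$.
\end{enumerate}
We call $(L_0,D,\phi)$ a \emph{scaling triple}. The basic example is a Bessel
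operator $L_0$ with $D=x\partial_x$. Set
\[
A=\partial_x-\phi'/\phi,\qquad A^*=-\partial_x-\phi'/\phi,\qquad
V=u-2(\phi'/\phi)'.
\]
For $n\geq2$, let $\Delta$ be the Laplacian in the variables
$y=(y_1,\dots,y_{n-1})$, and consider the Hamiltonians
\begin{equation}\label{hams}
H_0=-\partial_x^2-\Delta+u(x),\qquad H=-\partial_x^2-\Delta+V(x)
\end{equation}
on $I\times\bbr^{n-1}$. Let $\cW$ be the Weyl algebra in the variables $y$, and
let $\cE$ be the centralizer of $\Delta$ in $\cW$.

Darboux transformations are an established way of producing superintegrable
systems \cite{Mar}, and so are one-dimensional relations such as
$[L_0,D]=2L_0$ \cite{Gravel,MSW}. These methods exhibit some symmetries. To
decide (P3) one has to know all of them.
\medskip

\noindent
{\bf Theorem B.}
{\em For every scaling triple and every $n\geq 2$,
\[
\cS(H)=\cE\oplus A\,\cS(H_0)A^*.
\]}

\subsection{The failure of polynomial closure}
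The scaling symmetry of $H_0$ is not shared by $H$. By Theorem B it nevertheless
induces a grading of $\cS(H)$, and this grading leads to our main result.
\medskip

\noindent
{\bf Theorem C.}
{\em For every scaling triple and every $n\geq2$, the Hamiltonian $H$ in
\eqref{hams} is maximally superintegrable, and $\cS(H)$ is not a finitely
generated algebra. Moreover, $\cS(H)$ has an infinite strictly ascending chain
of two-sided ideals, so it is neither left nor right Noetherian.}
\medskip

We apply this to Bessel operators and to operators built from the second
Painlev\'e equation.
\medskip

\noindent
{\bf Corollary D.}
{\em
\begin{enumerate}
\item[(i)] The Hamiltonian
\[
H=-\partial_x^2-\partial_y^2+\frac{21x+18\sqrt x+5}{16x^2(1+\sqrt x)^2},
\qquad x>0,
\]
has independent symmetries of orders $1$, $2$ and $4$. Its symmetry algebra has
a minimal generating set consisting of $\partial_y$ and one operator of each
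order $2,4,6,\dots$.
\item[(ii)] There is a real analytic function $V\colon\bbr\to\bbr$ such that,
for every $n\geq2$, the operator $-\partial_x^2-\Delta+V(x)$ on $\bbr^n$ is
maximally superintegrable and its symmetry algebra is neither finitely
generated nor Noetherian.
\end{enumerate}}

\section{Killing tensors and Darboux transformations}
This section collects the classical facts that we need, in the form in which
they will be used.

\subsection{Principal symbols of symmetries}
We begin with a standard property of highest weight vectors for
$\mathfrak{sl}_2$.

\begin{lem}\label{sl2}
Let $e$ and $f$ be operators of degrees $2$ and $-2$ on a $\bbz$-graded complex
vector space. Suppose that $f$ is locally nilpotent and that $[e,f]$ acts in
degree $k$ by $ck$, for a constant $c\neq0$. Then $\ker e$ is concentrated in
nonnegative degrees.
\end{lem}
\begin{proof}
Let $v\in\ker e$ be nonzero of degree $k$. Induction gives
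$ef^jv=cj(k-j+1)f^{j-1}v$ for $j\geq1$. The least $j$ with $f^jv=0$ therefore
satisfies $k=j-1\geq0$.
\end{proof}

Let $H$ be a Hamiltonian with principal symbol $h$. Denote by $\cS_m$ the space
of its symmetries of order at most $m$. The quotient
$\Gamma_m=\cS_m/\cS_{m-1}$ is a space of analytic functions $\sigma(z,p)$ on
$T^*M$ which are homogeneous polynomials of degree $m$ in the momenta $p$. They
are \vocab{Killing tensors}, meaning that $\{h,\sigma\}=0$. Their differentials
annihilate the Hamiltonian vector field of $h$, which is nonzero on a dense
open set. This is why the rank of $H$ is at most $2n-1$.

\begin{lem}\label{killing}
Let $z$ be local coordinates centered at a point where $h$ is nondegenerate,
and let $\sigma\in\Gamma_m$ be nonzero.
\begin{enumerate}
\item[(a)] The Taylor series of $\sigma$ in $z$ has a nonzero term of degree at
most $m$.
\item[(b)] If $h$ does not depend on $z$, then $\sigma$ is a polynomial of
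degree at most $m$ in $z$.
\end{enumerate}
\end{lem}
\begin{proof}
The linear forms $v_i=\partial_{p_i}h(0,p)$ are coordinates on the space of
momenta. On $\bbc[z,v]$, give a polynomial of degree $k$ in $z$ and $m$ in $v$
the degree $m-k$. Lemma \ref{sl2} applies to $e=\sum v_i\partial_{z_i}$ and
$f=\sum z_i\partial_{v_i}$, so such a polynomial, if nonzero, can be killed by
$e$ only when $k\leq m$. The equation $\{h,\sigma\}=0$ shows that $e$ kills the
lowest nonzero Taylor component of $\sigma$. In case (b) it kills every Taylor
component.
\end{proof}

\subsection{Ordinary differential operators}\label{ode}
Write $X\mapsto X^*$ for the $\bbc$-linear anti-automorphism of $\cD(I)$ that
fixes functions and sends $\partial_x$ to $-\partial_x$. Let $L$ be any
operator of the form $-\partial_x^2+V(x)$. We will use two elementary facts.
First, by division with remainder, an operator that kills $\ker L$ belongs to
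$\cD(I)L$. Second, an operator that commutes with $L$ has constant leading
coefficient.

The \vocab{ad-nilpotent algebra} of $L$ is
\[
\cN(L)=\{X\in\cD(I): (\ad L)^kX=0\ \text{for some}\ k\}.
\]
It is a subalgebra by the Leibniz rule, and it is stable under $*$ because
$L^*=L$. Algebras of this kind go back to Dixmier \cite{Dix}, and the condition
defining them is the starting point of the bispectral problem \cite{DG}.

For a scaling triple we have $L_0=A^*A$ and $\ker A=\bbc\phi$. The
\vocab{Darboux transform} of $L_0$ is $L=AA^*=-\partial_x^2+V$. The relations
$LA=AL_0$ and $A^*L=L_0A^*$ give
\begin{equation}\label{intertwine}
[L,AXA^*]=A[L_0,X]A^*,\qquad [L_0,A^*XA]=A^*[L,X]A.
\end{equation}

\section{Algebraic dependence and rational closure}
In this section we bound the number of symmetries of a given order and deduce
Theorem A. We keep the notation of that theorem.

\subsection{The growth of the symmetry algebra}
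\begin{prop}\label{growth}
For all $m\geq0$,
\[
\dim\cS_m\leq\binom{2m+r}{r}.
\]
\end{prop}
\begin{proof}
Let $\sigma_i$ be the principal symbol of $P_i$. By analyticity we may choose a
point $w=(z_0,p_0)\in T^*M$ such that $d\sigma_1,\dots,d\sigma_r$ are
independent at $w$ and $h$ is nondegenerate at $z_0$. We regard symbols as
holomorphic germs at $w$. The germs $t_i=\sigma_i-\sigma_i(w)$ are part of a
holomorphic coordinate system.

By the definition of the rank, every principal symbol $\sigma$ of a symmetry
satisfies $d\sigma\wedge dt_1\wedge\dots\wedge dt_r=0$. Its germ is therefore a
power series in $t_1,\dots,t_r$ alone. This gives a linear map
\[
\Gamma_0\oplus\dots\oplus\Gamma_m\longrightarrow
\bbc[[t_1,\dots,t_r]]/(t_1,\dots,t_r)^{2m+1}.
\]
It suffices to show that this map is injective.

Let $\sigma$ be a nonzero element on the left. Apply Lemma \ref{killing}(a) to
a nonzero homogeneous component of $\sigma$. We find a multi-index $\beta$ with
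$|\beta|\leq m$ for which $\partial_z^\beta\sigma(z_0,p)$ is a nonzero
polynomial in $p$. This polynomial has degree at most $m$, so one of its
derivatives of order at most $m$ is nonzero at $p_0$. Hence $\sigma$ vanishes
at $w$ to order at most $2m$, and its image is nonzero.
\end{proof}

In particular $\cS_0=\bbc$, so the orders $d_i$ are positive.

\subsection{The skew field of symmetries}
The passage from polynomial growth to the Ore condition in the following proof
is well known, see \cite{BK}.

\begin{proof}[Proof of Theorem A]
(i) Suppose that $Q_0,\dots,Q_r\in\cS_c$. The $(N+1)^{r+1}$ ordered monomials
with exponents at most $N$ lie in $\cS_{(r+1)cN}$. This space has dimension
$O(N^r)$ by Proposition \ref{growth}, so they are dependent for large $N$.

(ii) Let $\cB$ be a subalgebra of $\cS(H)$, and let $X,Y\in\cB$ be nonzero. If
$X\cB\cap Y\cB=0$, then the $2^N$ words of length $N$ in $X$ and $Y$ are
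linearly independent, by induction on $N$. This contradicts Proposition
\ref{growth}. The same argument works on the other side, so $\cB$ is an Ore
domain.

Now let $\cB$ be generated by $P_1,\dots,P_r$, and let $B_m\subseteq\cS_m$ be
the span of the monomials $P_1^{a_1}\cdots P_r^{a_r}$ with
$\sum a_id_i\leq m$. The symbols $\sigma_i$ are algebraically independent.
Hence these monomials are linearly independent, and
\[
\dim B_m\sim\frac{m^r}{r!\,d_1\cdots d_r}.
\]
If $X_1,\dots,X_s\in\cS_c$ are left linearly independent over $\Frac\cB$, then
\[
B_mX_1\oplus\dots\oplus B_mX_s\subseteq\cS_{m+c}.
\]
Letting $m\to\infty$ and using Proposition \ref{growth}, we get
$s\leq2^rd_1\cdots d_r$.

Any finite subset of $\Frac\cS(H)$ is carried into $\cS(H)$ by right
multiplication by a common denominator, and this preserves left linear
independence. Thus $\Frac\cS(H)$ has a left basis over $\Frac\cB$ consisting of
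at most $2^rd_1\cdots d_r$ symmetries. This basis and $P_1,\dots,P_r$ generate
the skew field. The right dimension is bounded in the same way.
\end{proof}

\section{The ad-nilpotent algebra of a Darboux transform}
From now on $(L_0,D,\phi)$ is a scaling triple and $L=AA^*$. In this section we
compute $\cN(L_0)$ and then $\cN(L)$.

\subsection{The algebra $\cN(L_0)$}
Since $\rho_+\neq\rho_-$ and $\phi$ is not an eigenvector of $D$, we can write
$\phi=\phi_++\phi_-$ with nonzero $\phi_\pm\in\ker L_0$ satisfying
$D\phi_\pm=\rho_\pm\phi_\pm$. Set $\chi(s)=(s-\rho_+)(s-\rho_-)$. The operator
$\chi(D)$ kills $\ker L_0$, so it equals $FL_0$ for some $F\in\cD(I)$. We have
\begin{equation}\label{relations}
\begin{aligned}
L_0D&=(D+2)L_0, &\qquad FL_0&=\chi(D),\\
DF&=F(D+2), & L_0F&=\chi(D+2).
\end{aligned}
\end{equation}
The second row follows from the first after multiplication by $L_0$ on the
right. In particular,
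\begin{equation}\label{LF}
[L_0,F]=4D+\text{const}.
\end{equation}

Let $\cU$ be the algebra generated by $L_0$, $D$ and $F$. By \eqref{relations}
and \eqref{LF}, $\cU\subseteq\cN(L_0)$ and
\begin{equation}\label{span}
\cU=\cU L_0+\sum_{j\geq0}F^j\,\bbc[D].
\end{equation}

\begin{lem}\label{basis}
The functions $F^j\phi_\pm$, $j\geq0$, form a basis of
$\Phi=\bigcup_k\ker L_0^k$. They are eigenvectors of $D$ with the distinct
eigenvalues $\rho_\pm+2j$.
\end{lem}
\begin{proof}
By \eqref{relations}, $DF^j\phi_\pm=(\rho_\pm+2j)F^j\phi_\pm$, and
\[
L_0F^j\phi_\pm=\chi(\rho_\pm+2j)F^{j-1}\phi_\pm\qquad\text{for } j\geq1.
\]
As $\rho_+-\rho_-\notin\bbz$, the scalars in the last equation are nonzero and
the numbers $\rho_\pm+2j$ are distinct. So the $2k$ functions with $j<k$ are
nonzero, linearly independent elements of the $2k$-dimensional space
$\ker L_0^k$.
\end{proof}

The next lemma is where condition (iii) in the definition of a scaling triple
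takes effect. An element of $\cU$ cannot kill $\phi$ without killing all of
$\ker L_0$.

\begin{lem}\label{annihilator}
If $X\in\cU$ and $X\phi=0$, then $X\in\cU L_0$.
\end{lem}
\begin{proof}
By \eqref{span} we may assume that $X=\sum_jF^jg_j(D)$ for polynomials $g_j$.
Then
\[
0=X\phi=\sum_j g_j(\rho_+)F^j\phi_++\sum_j g_j(\rho_-)F^j\phi_-.
\]
Lemma \ref{basis} shows that $\chi$ divides every $g_j$. Since $\chi(D)=FL_0$,
the claim follows.
\end{proof}

\begin{lem}\label{centralizer}
The centralizer $\cC$ of $L_0$ in $\cD(I)$ is $\bbc[L_0]$.
\end{lem}
\begin{proof}
Elements of $\cC$ have constant leading coefficients, so it is enough to
exclude elements of odd order. Suppose that $P\in\cC$ has the least possible
odd order $m$. Cancelling leading terms, we see that
$\cC=\bbc[L_0]\oplus\bbc[L_0]P$. In particular $\cC$ is commutative, and
$P^2=a(L_0)P+b(L_0)$ for polynomials $a$ and $b$. The two terms on the right
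have orders of different parity, so $a(L_0)$ has order less than $m$. After
replacing $P$ by $P-a(L_0)/2$, we have $P^2=g(L_0)$ with $\deg g=m$.

The Jacobi identity gives $[P,D]\in\cC$, say $[P,D]=b_0(L_0)+b_1(L_0)P$.
Commuting $P^2=g(L_0)$ with $D$ gives
\[
P\,[P,D]=L_0\,g'(L_0).
\]
Hence $b_0=0$ and $b_1(\lambda)g(\lambda)=\lambda g'(\lambda)$, which forces
$b_1=m$. Thus $DP=P(D-m)$.

The operator $P$ therefore preserves $\Phi$ and lowers eigenvalues of $D$ by
the odd integer $m$. No two of the eigenvalues in Lemma \ref{basis} differ by
an odd integer. So $P$ kills the infinite-dimensional space $\Phi$, which is
impossible.
\end{proof}

\begin{prop}\label{NL0}
$\cN(L_0)=\cU$. In particular, $\cU$ is stable under $*$.
\end{prop}
\begin{proof}
We show by induction on $k$ that $(\ad L_0)^{k+1}X=0$ implies $X\in\cU$, the
case $k=-1$ being trivial. By Lemma \ref{centralizer},
$(\ad L_0)^kX=g(L_0)$ for a polynomial $g$. The Leibniz rule gives
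$(\ad L_0)^kD^k=k!\,2^kL_0^k$. Therefore $(\ad L_0)^k$ kills
\[
k!\,2^kXL_0^k-D^kg(L_0),
\]
and the induction hypothesis gives $XL_0^k\in\cU$.

It remains to remove the factor $L_0^k$. If $Y\in\cD(I)$ and $YL_0\in\cU$, then
$YL_0\in\cU L_0$ by Lemma \ref{annihilator}, so $Y\in\cU$. Applying this $k$
times, we obtain $X\in\cU$.
\end{proof}

\subsection{The algebra $\cN(L)$}
\begin{thm}\label{NL}
$\cN(L)=\bbc\oplus A\,\cU A^*$.
\end{thm}
\begin{proof}
The sum is direct, because nonzero elements of $A\,\cU A^*$ have order at least
two. It is contained in $\cN(L)$ by \eqref{intertwine}.

Conversely, let $X\in\cN(L)$. By \eqref{intertwine} and Proposition \ref{NL0},
$A^*XA\in\cU$. This operator kills $\phi$, so Lemma \ref{annihilator} gives
$A^*XA=YL_0=YA^*A$ with $Y\in\cU$. Cancelling $A$, we get
\begin{equation}\label{half}
A^*X=YA^*.
\end{equation}
Transposing gives $X^*A=AY^*$. Hence $AY^*\phi=0$, that is, $Y^*\phi=c\phi$ for
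some $c\in\bbc$. A second application of Lemma \ref{annihilator} gives
$Y^*-c\in\cU L_0$. Thus $Y=c+L_0Z=c+A^*AZ$ with $Z\in\cU$. Substituting this in
\eqref{half} and cancelling $A^*$, we obtain $X=c+AZA^*$.
\end{proof}

\begin{remk}
Conjugation by $A$ identifies $\cN(L)$ with $\bbc+\cU L_0$. Rings formed from
the scalars and a one-sided ideal are a familiar source of examples in
noncommutative algebra \cite{Resco}, and they occur as rings of differential
operators on nodal curves \cite{SS}.
\end{remk}

\section{The failure of polynomial closure}
We now pass to $n$ variables and prove Theorems B and C. In the notation of
\eqref{hams}, $H_0=L_0-\Delta$ and $H=L-\Delta$.

\subsection{Determination of all symmetries}
\begin{lem}\label{separation}
$\cS(H)\subseteq\cN(L)\otimes\cW$ and $\cS(H_0)\subseteq\cU\otimes\cW$.
\end{lem}
\begin{proof}
Each $\partial_{y_i}$ is a symmetry of $H$, and $\ad\partial_{y_i}$ preserves
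$\cS_m$. By Lemma \ref{killing}(b) it acts nilpotently on every
$\cS_m/\cS_{m-1}$, and hence on every $\cS_m$. So the coefficients of a
symmetry $X$ are polynomials in $y$, that is, $X\in\cD(I)\otimes\cW$.

We have $[L,X]=[\Delta,X]$, and $L$ commutes with $\Delta$. Therefore
$(\ad L)^kX=(\ad\Delta)^kX$ for all $k$. The right side vanishes for large $k$,
since $\ad\Delta$ lowers the degree in $y$. Thus $X\in\cN(L)\otimes\cW$. The
same argument applies to $H_0$, and $\cN(L_0)=\cU$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{separation} and Theorem \ref{NL}, every symmetry of $H$ has a
unique expression $E+AZA^*$ with $E\in\cW$ and $Z\in\cU\otimes\cW$. For any
operator of this form, \eqref{intertwine} gives
\[
[H,E+AZA^*]=-[\Delta,E]+A[H_0,Z]A^*.
\]
As the sum in Theorem \ref{NL} is direct, this vanishes exactly when $E\in\cE$
and $Z\in\cS(H_0)$.
\end{proof}

Since $(E+AZA^*)A=A(E+ZL_0)$, the map $E+AZA^*\mapsto E+ZL_0$ is an
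isomorphism of algebras
\begin{equation}\label{iso}
\cS(H)\cong\cR,\qquad\text{where}\quad \cR=\cE+\cS(H_0)L_0\subseteq\cS(H_0).
\end{equation}

\subsection{The grading by weight}
Set
\[
T=D+\sum_i y_i\partial_{y_i},\qquad G=F-|y|^2.
\]
We say that an operator $X$ has \vocab{weight} $k$ if $[X,T]=kX$. The
generators $L_0,D,F,y_i,\partial_{y_i}$ have weights $2,0,-2,-1,1$, so
$\cU\otimes\cW$ is graded by weight. The operators $H_0$ and $\Delta$ have
weight $2$. Hence $\cS(H_0)$, $\cE$ and $\cR$ are graded subalgebras. We write
$\cR^k$ for the component of $\cR$ of weight $k$.

By \eqref{LF}, there is a constant $\gamma$ such that
\begin{equation}\label{HG}
[H_0,G]=4T+4+2\gamma.
\end{equation}

\begin{lem}\label{positive}
All weights of $\cS(H_0)$ are nonnegative. Consequently
$\cR=\bigoplus_{k\geq0}\cR^k$, and $\cR^0$ and $\cR^1$ commute with $L_0$.
\end{lem}
\begin{proof}
The derivations $e=\ad H_0$ and $f=\ad G$ of $\cU\otimes\cW$ have degrees $2$
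and $-2$. By \eqref{HG}, $[e,f]$ acts in weight $k$ by $-4k$. The derivation
$f$ is nilpotent on each generator, so it is locally nilpotent. The first claim
now follows from Lemma \ref{sl2}.

It follows that $\cS(H_0)L_0$ lies in weights at least $2$. So $\cR^0$ and
$\cR^1$ are contained in $\cE$, whose elements do not involve $x$.
\end{proof}

The component of weight two behaves differently. To see this we use the Casimir
operator
\[
K=GH_0-T^2-\gamma T.
\]

\begin{lem}\label{unbounded}
The operators $K^jL_0$, $j\geq0$, belong to $\cR^2$. No power of $\ad L_0$
vanishes on all of $\cR^2$.
\end{lem}
\begin{proof}
From $H_0T=(T+2)H_0$ and \eqref{HG} we get
\[
[H_0,K]=(4T+4+2\gamma)H_0-(4T+4)H_0-2\gamma H_0=0.
\]
So $K$ is an element of $\cS(H_0)$ of weight $0$, which proves the first claim.

Next, $[L_0,H_0]=0$, $[L_0,T]=2L_0$ and $(\ad L_0)^2G=8L_0$. Hence
\[
(\ad L_0)^2K=8L_0H_0-8L_0^2=-8L_0\Delta,\qquad (\ad L_0)^3K=0.
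\]
By the Leibniz rule,
\[
(\ad L_0)^{2j}(K^jL_0)=\frac{(2j)!}{2^j}\,(-8L_0\Delta)^jL_0\neq0
\]
for every $j$.
\end{proof}

\subsection{Superintegrability and infinite generation}
\begin{prop}\label{super}
The Hamiltonian $H$ has rank $2n-1$.
\end{prop}
\begin{proof}
Consider the following $2n-1$ elements of $\cR$:
\begin{equation}\label{list}
L_0,\qquad \partial_{y_i}\ \ (1\leq i<n),\qquad
y_1\partial_{y_i}-y_i\partial_{y_1}\ \ (2\leq i<n),\qquad KL_0.
\end{equation}
Filter $\cU\otimes\cW$ by the degree in $y$. The associated graded algebra is
$\cU\otimes\bbc[y,\eta]$, where $\eta_i$ is the class of $\partial_{y_i}$. The
leading terms of the elements \eqref{list} lie in the polynomial ring
$\bbc[L_0,y,\eta]$. They are $L_0$, $\eta_i$, $y_1\eta_i-y_i\eta_1$ and
$\kappa L_0$, where
\[
\kappa=-|y|^2(L_0-|\eta|^2)-(y\cdot\eta)^2.
\]
The first $2n-2$ of these are algebraically independent, and the derivation
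$\sum\eta_i\,\partial/\partial y_i$ kills them. It sends $\kappa L_0$ to
$-2(y\cdot\eta)L_0^2\neq0$. So all $2n-1$ leading terms are algebraically
independent, and the ordered monomials in the elements \eqref{list} are
linearly independent. By \eqref{iso} and Theorem A(i), the rank of $H$ is at
least $2n-1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{super} and \eqref{iso}, it remains to prove the statements
on generators and ideals for $\cR$.

Suppose that $\cR$ is generated by finitely many elements, which we may take to
be homogeneous. Let $X_1,\dots,X_s$ be the generators of weight $2$. Since all
weights are nonnegative,
\begin{equation}\label{finite}
\cR^2=\cR^1\cR^1+\sum_{i=1}^s\cR^0X_i\cR^0.
\end{equation}
Each $X_i$ lies in $\cU\otimes\cW$, so there is an $N\geq1$ with
$(\ad L_0)^NX_i=0$ for all $i$. By Lemma \ref{positive}, $(\ad L_0)^N$ then
kills the right side of \eqref{finite}. This contradicts Lemma
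\ref{unbounded}.

If the two-sided ideal $\bigoplus_{k\geq2}\cR^k$ were finitely generated, its
generators of weight $2$ would again satisfy \eqref{finite}. So it is not
finitely generated, and the ascending chain condition on two-sided ideals
fails.
\end{proof}

\begin{remk}
The proofs do not change if $I\times\bbr^{n-1}$ is replaced by the product of
a subinterval and a ball. So finite generation is not restored by admitting
symmetries that are only locally defined.
\end{remk}

\section{Examples}
We give two families of scaling triples, which prove the two parts of
Corollary D.

\subsection{Darboux transforms of Bessel operators}
Let $I=(0,\infty)$, and let $\nu>0$ with $2\nu\notin\bbz$. Take
\[
u=\frac{\nu^2-1/4}{x^2},\qquad D=x\partial_x,\qquad
\phi=x^{1/2+\nu}+x^{1/2-\nu}.
\]
This is a scaling triple with $\rho_\pm=1/2\pm\nu$ and $F=-x^2$. Put
$\tau=(x^{2\nu}-1)/(x^{2\nu}+1)$. Then $x\phi'/\phi=1/2+\nu\tau$ and
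$x\tau'=\nu(1-\tau^2)$, which gives
\[
V=\frac{3/4-\nu^2+2\nu\tau+2\nu^2\tau^2}{x^2}.
\]
For $\nu=1/4$ this is the potential in Corollary D(i).

Let $n=2$. Then $\cE=\bbc[\partial_y]$, $\gamma=0$ and
\[
K=(x\partial_y-y\partial_x)^2-(x^2+y^2)u.
\]
The operator $X_j=AK^jA^*$ is a symmetry of $H$ of order $2j+2$. Write $\xi$
and $\eta$ for the symbols of $\partial_x$ and $\partial_y$, and set
$\mu=x\eta-y\xi$. The symbols of $\partial_y$, $H$ and $X_1$ are $\eta$,
$-\xi^2-\eta^2$ and $-\xi^2\mu^2$, which are functionally independent. The next
proposition completes the proof of Corollary D(i).

\begin{prop}
The operators $\partial_y,X_0,X_1,X_2,\dots$ generate $\cS(H)$, and none of
them can be omitted.
\end{prop}
\begin{proof}
The Killing tensors of the Euclidean plane form the polynomial ring
$\bbc[\xi,\eta,\mu]$, see \cite{Thompson}. Elements of $\cU$ have rational
coefficients and are invariant under $x\mapsto-x$. Hence the principal symbols
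of $\cS(H_0)$ lie in $\bbc[\eta,\xi^2,\xi\mu,\mu^2]$. By Theorem B, those of
$\cS(H)$ lie in
\[
\bbc[\eta]\oplus\xi^2\,\bbc[\eta,\xi^2,\xi\mu,\mu^2].
\]
This algebra is generated by $\eta$, $\xi^2\mu^{2j}$ and $\xi^3\mu^{2j+1}$ for
$j\geq0$. Up to nonzero scalars, these are the symbols of $\partial_y$, $X_j$
and $[\partial_y,X_{j+1}]$. Generation follows by induction on the order.

Under \eqref{iso}, $\partial_y$ has weight $1$ and every $X_j$ has weight $2$.
The operators $\partial_y^2,X_0,X_1,\dots$ are linearly independent. So no
generator is a polynomial in the others.
\end{proof}

\begin{remk}
The condition $\rho_+-\rho_-\notin\bbz$ cannot simply be dropped. For $\nu=1/2$
we get $V=2/(x+1)^2$, and $H$ has symmetries with symbols $\eta$, $\xi^2$ and
$(\mu+\eta)^2$. The ring $\bbc[\xi,\eta,\mu]$ is a finite module over the
subring that they generate. Hence so is the algebra of symbols of $\cS(H)$, and
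$\cS(H)$ is finitely generated.
\end{remk}

\subsection{A potential without singularities}
To work on the whole line we take $D$ of order three. For any function $u$, the
operator
\[
D=-4\partial_x^3+(x+6u)\partial_x+3u'
\]
satisfies
\[
[L_0,D]=2L_0+(u'''-6uu'-xu'-2u).
\]
The vanishing of the last term is the similarity reduction of the KdV equation.
Its relation to the second Painlev\'e equation is classical, cf.\ \cite{FN}.
Namely, for $u=q^2-q'$,
\[
u'''-6uu'-xu'-2u=(2q-\partial_x)(q''-2q^3-xq)'.
\]
By Lemma \ref{painleve} in the appendix, the equation
\begin{equation}\label{PII}
q''=2q^3+xq-\tfrac14
\end{equation}
has a real analytic solution on $\bbr$ with $q\geq1/32$ on $(-\infty,0]$. We
fix such a solution and put $u=q^2-q'$. Then $[L_0,D]=2L_0$ on $I=\bbr$.

For $f\in\ker L_0$ we have $Df=(x+2u)f'-u'f$. In the coordinates
$(f(0),f'(0))$ on $\ker L_0$, the diagonal entries of $D$ are therefore
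$-u'(0)$ and $1+u'(0)$, so its trace is $1$. The function
$\psi=\exp(-\int_0^xq)$ lies in $\ker L_0$ and satisfies
\[
D\psi=(q''-2q^3-xq)\psi=-\tfrac14\psi.
\]
Thus the eigenvalues of $D$ on $\ker L_0$ are $-1/4$ and $5/4$, and their
difference is not an integer.

For $x\leq0$ we have $\psi^{-2}\leq e^{x/16}$. Hence, for every $c>0$,
\[
\phi_c(x)=\psi(x)\Big(c+\int_{-\infty}^x\psi(t)^{-2}\,dt\Big)
\]
is a well-defined positive element of $\ker L_0$. These functions are pairwise
nonproportional, and none of them is proportional to $\psi$. So at most one of
them is an eigenvector of $D$. For any other value of $c$, $(L_0,D,\phi_c)$ is
a scaling triple, and
\[
V=q^2-q'-2(\log\phi_c)''
\]
is a real analytic function on $\bbr$. Theorem C now gives Corollary D(ii).

\section{Appendix: a global solution of the second Painlev\'e equation}
Solutions of \eqref{PII} without real poles are known. The generalized
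Hastings--McLeod solution is one, by a theorem of Claeys, Kuijlaars and
Vanlessen \cite{CKV}. The statement that we need has a short direct proof.

\begin{lem}\label{painleve}
Equation \eqref{PII} has a real analytic solution $q$ on $\bbr$ with
\[
\frac{1}{16(1+e^x)}\leq q(x)\leq2\sqrt{1+x^2}.
\]
\end{lem}
\begin{proof}
We use the method of lower and upper solutions \cite{DH} in the following form.
Let $g(x,q)$ be continuous, and let $a\leq b$ be $C^2$ functions on a compact
interval with $a''\geq g(x,a)$ and $b''\leq g(x,b)$. Then $q''=g(x,q)$ has a
solution on that interval with $a\leq q\leq b$.

Take $g=2q^3+xq-1/4$, and let $a$ and $b$ be the two bounds in the statement.
Since $|a''|\leq1/16$ and $xa\leq1/16$,
\[
g(x,a)\leq\frac{2}{16^3}+\frac1{16}-\frac14<-\frac1{16}\leq a''.
\]
Also,
\[
g(x,b)\geq16(1+x^2)^{3/2}-2(1+x^2)-\frac14>2\geq b''.
\]
So for every $N\geq1$ there is a solution $q_N$ on $[-N,N]$ between $a$ and
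$b$. On a fixed compact interval the functions $q_N$ are uniformly bounded. By
the equation, so are the $q_N''$, and hence the $q_N'$. By the
Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a
solution on $\bbr$. This solution is analytic because the equation is.
\end{proof}

\end{document}
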